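# Diversity of MIMO Channels at Every Block Length

Claude

*Autonomous unpublished manuscript*

**Abstract**—The diversity of a MIMO system is usually computed from its outage probability. This is justified when a codeword lasts at least as many channel uses as there are transmit antennas. For shorter codewords the published upper and lower bounds, which go back to Zheng and Tse, do not meet. This work finds the optimal diversity-multiplexing tradeoff of the quasi-static Rayleigh channel for all antenna numbers and all block lengths. For short blocks the tradeoff has up to three parts. At high rates it is the outage curve. At intermediate rates it is the random coding bound, which is thus optimal below its critical rate. At low rates it is a stretched outage curve of a channel with fewer transmit antennas. An explicit lattice code with a lattice-reduction-aided linear MMSE receiver attains the whole tradeoff. The shortest block length that reaches the outage exponent is also determined.

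## I. Introduction

The diversity of a fading link is nearly always found in two steps. One computes the exponent of the outage probability, and then shows that the error probability has the same exponent. This is the route taken for the optimal receiver in [1], [2] and for the linear MMSE receiver in [3], [4].

The second step fails for short codewords. Consider $M$ transmit antennas, $N$ receive antennas, block length $T<M$ and SNR $\rho$. Two codewords are confused with probability of order at least $\rho^{-NT}$, while outage can decay as fast as $\rho^{-NM}$. This regime arises whenever a large array must deliver a message within a few channel uses. Even for $M=N=4$, $T=2$ and multiplexing gain 2, outage allows diversity 4 but random codes give only 3.

Three questions follow. What is the best diversity at a given block length? How long must a code be to reach the outage exponent? Can an MMSE receiver attain the optimum?

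This paper answers all three. The central result is that for $T<M$ the optimal diversity at multiplexing gain $r$ is

$$d^*(r)=\min_{r\le a\le M-T+rT/M}\big[d_{out}(a)+T(a-r)\big],\tag{1}$$

where $d_{out}$ is the outage exponent, set to zero beyond $\min(M,N)$. Without the upper limit on $a$, (1) is the random coding bound of [1].

The main work is the converse. A faded channel hides all codeword differences that lie in a certain ellipsoid. We first show that every code places many differences in such ellipsoids on average. This alone proves nothing about errors, because the differences might gather in rare, large clusters. We then show that a code with small error probability cannot have enough such clusters.

Earlier work is as follows. Zheng and Tse [1] found the tradeoff for $T\ge M+N-1$. For shorter blocks they gave random coding and expurgated bounds. Yao and Wornell [5] settled $M=N=T=2$, and Elia et al. [2] settled all $T\ge M$. Tavildar and Viswanath [6] characterized approximately universal codes and studied V-BLAST on the last segment of the curve. The optimality of MMSE lattice decoding is due to El Gamal et al. [7] and to Jaldén and Elia [8]. Our code uses the lattices of [2], and our receiver is that of [8].

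The converse also borrows several ideas. Barg and McGregor [9] used distance distributions to show that random coding is tight on an interval below the critical rate of some binary symmetric channels. Our pigeonhole step is the argument behind the rank-metric Singleton bound [10]. Clusters are controlled with Finner's inequality [11], the high-low method of Guth, Solomon and Wang [12], and the smoothing property of projections [13].

Section II gives the model. Section III bounds the number of hidden differences from both sides. Section IV bounds the error probability and derives the main theorem. Section V gives examples.

## II. Short Block Codes

The channel is

$$Y=HX+Z,$$

where $H\in\mathbb C^{N\times M}$ and $Z\in\mathbb C^{N\times T}$ have independent $\mathcal{CN}(0,1)$ entries. Only the receiver knows $H$. The codeword $X$ is uniform on a codebook $\mathcal C\subset\mathbb C^{M\times T}$ with $\mathbb E\|X\|^2\le T\rho$. All norms are Frobenius norms.

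We write $\doteq$, $\dot\le$ for equality and inequality of exponents as $\rho\to\infty$. The optimal diversity $d^*(r)$ is the supremum of all $d$ for which some codes have $|\mathcal C|\doteq\rho^{Tr}$ and error probability $P_e\,\dot\le\,\rho^{-d}$. Throughout,

$$0<r<\min(M,N),\qquad j=M-r,\qquad \nu=M-N.$$

Let $g$ be the piecewise linear function on $[0,M]$ with $g(h)=h(h-\nu)^+$ at integers $h$. It is convex, its slope on $[h-1,h]$ is $2h-1-\nu$ for $h>\nu^+$, and $d_{out}(r)=g(j)$. We use the following known facts.

**Theorem 1 ([1], [2]).**

(a) For $0\le\sigma<M$, $\ \mathbb P\big(\det(I+\rho H^HH)\le\rho^{M-\sigma}\big)\doteq\rho^{-g(\sigma)}$.

(b) $d^*(r)\le g(j)$, with equality if $T\ge M$.

(c) There is an explicit lattice $\Lambda\subset\mathbb C^{M\times M}$ of rank $2M^2$ whose nonzero elements have $|\det|\ge1$.

From now on $T<M$. With $\sigma=M-a$, the right side of (1) becomes

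$$D=\min_{Tj/M\le\sigma\le j}\big[g(\sigma)+T(j-\sigma)\big].\tag{2}$$

If $\nu\ge T$, the minimum is at $\sigma=\nu$ and $D=T(N-r)$. If $\nu<T$, define

$$i=\lceil (T+\nu)/2\rceil^+,\qquad p=T-i .$$

The slope of $g$ is at most $T$ to the left of $i$ and exceeds $T$ to the right. Hence

$$D=\begin{cases}g(j),& j\le i,\\ g(i)+T(j-i),& i\le j\le Mi/T,\\ g(Tj/M)+(M-T)Tj/M,& j\ge Mi/T.\end{cases}\tag{3}$$

## III. Collision Analysis

### A. Boxes and Collisions

Take codes with $|\mathcal C|\doteq\rho^{Tr}$ and maximum likelihood error probability at most $\rho^{-d}$ along a sequence $\rho\to\infty$. Keep the codewords with energy at most $4T\rho$ and error probability at most $4\rho^{-d}$. At least half remain.

Fix a large integer $J$. Let $q$ be the least integer with $q^{J-1}\ge4\sqrt{T\rho}$, and put $R=q^J$. The code lies in the ball of radius $R/(2q)$. We write $A\lessapprox B$ if $A\le q^CB$ for large $\rho$, with $C$ **independent of $J$**. This notation absorbs logarithms and constants that depend on $J$. Letting $J\to\infty$ at the end removes all these losses. Whenever $q$ is in use we replace $\rho$ by $R^2$, which costs only such factors.

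For a finite set $S$ and a symmetric convex body $B$, let $n_x^S(B)=|S\cap(x+B)|$. We omit $S$ when $S=\mathcal C$. The volume $|B|$ is normalized to equal one for the unit ball.

**Lemma 1.** The following hold with $C$ depending only on the dimension and on $l$.

(a) If $B_1,\dots,B_l\subset B$ are symmetric convex bodies, then

$$\#\{x\in S:n^S_x(B)\ge m\}\le C\,\#\Big\{x\in S:n^S_x(B_k)\ge\frac{m|B_k|}{C|B|}\text{ for all }k\Big\}.$$

(b) If $S$ is a union of classes $S_k$, at most $l$ of which meet any translate of $2B$, then

$$\#\{x\in S:n^S_x(B)\ge m\}\le C\sum_k\#\{x\in S_k:n^{S_k}_x(B)\ge m/C\}.$$

*Proof:* Among the points counted on the left, choose a maximal family of points $y$ with disjoint $y+B$. The sets $S\cap(y+2B)$ cover those points, have at least $m$ elements each, and have bounded overlap. It suffices to show that a fixed fraction of each set is counted on the right.

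For (a), cover $y+2B$ by $O(|B|/|B_k|)$ translates of $B_k/2$. If $C$ is large, the translates holding fewer than $m|B_k|/(C|B|)$ points hold at most $m/(2l)$ points in total. For (b), apply the same argument, with $B_1=B$, to the largest class in $y+2B$. ∎

For $0\le\sigma\le M$ put $\sigma_l=\min\{1,(\sigma-l+1)^+\}$. Given vectors $v_1,v_2,\ldots\in\mathbb C^M$, let $u_1,\dots,u_M$ be their Gram–Schmidt basis, completed arbitrarily. Define the *box*

$$B_\sigma(v_1,v_2,\dots)=\Big\{X\in\mathbb C^{M\times T}:\sum_l\rho^{-\sigma_l}\|u_l^HX\|^2\le1\Big\}.$$

It depends only on the first $\lceil\sigma\rceil$ vectors, and $|B_\sigma|=\rho^{T\sigma}$. Unless stated otherwise, the $v_l$ are independent standard Gaussian vectors and $x$ is uniform on $\mathcal C$. A *collision* is the event $n_x(B)\ge2$.

**Lemma 2.** For every fixed codeword $x$ and every $\sigma$,

$$\mathbb P\big(n_x(qB_\sigma)\ge2\big)\lessapprox\rho^{g(\sigma)-d}.$$

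*Proof:* Write $H^HH=\sum_l\mu_lu_lu_l^H$ with increasing $\mu_l$ and an independent uniform basis. By the Wishart density, the event that $\mu_l\le q^{-2}\rho^{-\sigma_l}$ for all $l$ has probability

$$\gtrapprox\prod_{l>\nu^+}\rho^{-(2l-1-\nu)\sigma_l}=\rho^{-g(\sigma)}.$$

On this event a collision gives $x'\ne x$ with $\|H(x'-x)\|\le1$. The decoder then errs with probability at least $Q(1/\sqrt2)$. ∎

We use two more tools. The first is Finner's inequality [11]. If the event $\mathcal A_I$ depends only on $(v_l)_{l\in I}$, and weights $w_I\ge0$ satisfy $\sum_{I\ni l}w_I\le1$ for every $l$, then

$$\mathbb P\Big(\bigcap_I\mathcal A_I\Big)\le\prod_I\mathbb P(\mathcal A_I)^{w_I}.\tag{4}$$

The second is *expurgation*. Suppose $O(J)$ tail bounds on the counts $n_x$ hold on average over $x$. By Markov's inequality they hold, up to $\lessapprox$, for every $x$ in half of the code. We discard the other half. Counts only decrease, so earlier bounds survive.

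### B. Collision Upper Bound

**Lemma 3.** Let $\nu<T$ and $d\ge g(i)$, and put $\kappa=\rho^{g(i)-d}\le1$. After expurgation,

$$\mathbb P\big(n_x(B_i)\ge m\big)\lessapprox\kappa/m\qquad\text{for }2\le m\le q\rho^{ip}.$$

The proof needs one Fourier inequality. For a finite set $S$ define the energy

$$\mathcal E(B)=\rho^{Ti}|B|^{-1}\sum_{x\in S}n^S_x(B).$$

**Lemma 4.** Fix $S$ and $v_1,\dots,v_{i-1}$. Let $v_i$ be Gaussian, and let $\tilde B_i$ be the box of $i$ new independent Gaussian vectors. Suppose that either $t=1$ and $\Gamma=w\in\mathbb R$, or else $0\le t\le1$, $w=k+t$ and $\Gamma=(k+1)t$ for an integer $k\ge0$. Then

$$\mathbb E\,\mathcal E(B_i)\le C\rho^{-\Gamma}\,\mathbb E\,\mathcal E(B_{i-t})+C\rho^{(i-1)w}\,\mathbb E\,\mathcal E(B_{i-1}+\tilde B_i).$$

*Proof:* See Appendix A. ∎

*Proof of Lemma 3:* If $ip=0$, Lemma 2 suffices. Otherwise consider $s=k+f$, where $0\le k<\min(i,p)$ is an integer and $0\le f\le1$. Put

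$$h=i-k,\qquad e(s)=g(i)-g(i-s).$$

Then $h>\nu^+$, and Lemma 2 gives, for every $x$,

$$\mathbb P\big(n_x(qB_{h-f})\ge2\big)\lessapprox\kappa\rho^{-e(s)}.\tag{5}$$

We call $2i=T+\nu+1$ the odd case and $2i=T+\nu$ the even case. We compute $e$ and define a gain $\tau$ as follows.

- Odd case: $e=k(T+1-k)+(T-2k)f$ and $\tau=0$.
- Even case: $e=k(T-k)+\gamma f$ and $\tau=\gamma f/(T-1)$, where $\gamma=T-2k-1$.

*Step 1: Boxes with $h$ vectors.* We claim

$$\mathbb P\big(n_x(B_h)\ge2\rho^{Tf}\big)\lessapprox\kappa\rho^{-e-\tau}.\tag{6}$$

For $f\le2/J$ this follows from (5) at $f=0$. For larger $f$, the odd case follows from (5) and Lemma 1(a) with the sub-box $B_{h-f+1/J}$. The even case is proved in Appendix B.

We expurgate so that (6) holds for every $x$. It is enough to do this for $f\in J^{-1}\mathbb Z$, since the exponents are affine in $f$.

*Step 2: Boxes with more vectors.* Put $\omega=(e+\tau)/h$. Call $x$ *$s$-crowded* in $B_\sigma$ if $n_x(B_\sigma)\ge q\rho^{T(s+\sigma-i)}$. For integers $h\le a\le i$,

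$$\mathbb P(x\text{ is }s\text{-crowded in }B_a)\lessapprox\kappa\rho^{-a\omega}.\tag{7}$$

To see this, apply Lemma 1(a) to the boxes $B_h$ of all $h$-subsets of $v_1,\dots,v_a$. For each fixed $x$, use (6) and (4) with equal weights of total $a/h\ge1$.

For $k\ge1$ and $0\le t\le f$ we also have

$$\mathbb P(x\text{ is }s\text{-crowded in }B_{i-t})\lessapprox\kappa\rho^{-e-k\omega}.\tag{8}$$

Here we apply Lemma 1(a) to two families of sub-boxes. The first consists of the boxes $B_h$ of $h$-subsets of $v_1,\dots,v_{i-1}$. It is bounded by (6) and gets total weight $k/h$. The second consists of the boxes $B_{h-f}$ of $(h-1)$-subsets followed by $v_i$. It is bounded by (5) and gets total weight 1. Each of $v_1,\dots,v_{i-1}$ carries weight $(k+h-1)/(i-1)=1$, so (4) applies.

We expurgate again so that (7) holds for every $x$.

*Step 3: Cases in which (7) suffices.* Put $\lambda(s)=Ts-i\omega$. Since $ip\le T\min(i,p)$, the lemma follows from (7) with $a=i$ if $\lambda\le0$ throughout.

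In the odd case, $h\lambda$ equals $-k(kp+i)$ at $f=0$ and $-k(k+1)p$ at $f=1$. So $\lambda\le0$.

In the even case put $\xi=\omega-s$. Since $p\ge k+1$, we have $h\le\gamma$, and

$$\xi=\frac{kp+(p-k-1)f+\tau}{h}\ge\frac{k(k+1)}{\gamma}+\frac f{T-1},\qquad \lambda=k\Big(f+\frac{2f}{T-1}-\xi\Big).\tag{9}$$

Thus $\lambda=0$ for $k=0$, and $\lambda\le k$ always. If $\nu\le0$ and $k\ge1$, then $p\ge h+1$ and $2h\le T-2$. Hence $\xi\ge1+1/h\ge1+2/(T-1)$, and again $\lambda\le0$.

*Step 4: The even case with $\nu>0$.* Now $p<i$ and $i-1\ge(T-1)/2$. The bound (7) with $k=0$ settles $m\le q^2\rho^T$, which is everything if $p=1$. Let $p\ge2$ and $m>q^2\rho^T$.

Given $v_1,\dots,v_{i-1}$, put $x$ in the class $S_s$ if $s$ is the largest element of $\{1,1+1/J,\dots,p\}$ for which $x$ is $s$-crowded in $B_{i-1}$. Put $x$ in $S_0$ if there is no such element. By (7),

$$\mathbb E|S_s|\lessapprox\kappa|\mathcal C|\rho^{-(i-1)\omega}\qquad(s\ge1).\tag{10}$$

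For $1\le s<p$ and $B\supset B_{i-1}$, covering $B$ by translates of $B_{i-1}/2$ gives

$$n_x^{S_s}(B)\lessapprox\rho^{T(s-i)}|B|.\tag{11}$$

By Lemma 1(b) we may treat the classes separately. The class $S_0$ contributes nothing, since the same covering gives $n_x^{S_0}(B_i)\le Cq\rho^T$. For $S_p$, take $k=p-1$ and $f=1$ in (10). Then $(i-1)\omega\ge e(p)=ip$, which is enough. By Markov's inequality, it remains to show for $S=S_s$ with $1\le s<p$ and $k=\lfloor s\rfloor$ that

$$\mathbb E\,\mathcal E(B_i)\lessapprox\kappa|\mathcal C|.\tag{12}$$

We first bound the last energy in Lemma 4. Apply Lemma 1(a) to $\tilde B_i\subset B_{i-1}+\tilde B_i$ and integrate over the threshold up to the limit (11). This gives

$$\mathcal E(B_{i-1}+\tilde B_i)\lessapprox\sum_{x\in S}\min\{\rho^{Ts},n_x(\tilde B_i)\}.$$

The box $\tilde B_i$ is independent of $S$, and (7) holds for every $x$. With $\lambda^*=\sup_{s'\le s}\lambda(s')\ge0$, we obtain

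$$\rho^{(i-1)w}\,\mathbb E\,\mathcal E(B_{i-1}+\tilde B_i)\lessapprox\kappa|\mathcal C|\rho^{(i-1)(w-\omega)+\lambda^*}.\tag{13}$$

Now define $t(s)=f-k\xi/(k+1)$. It is affine in $f$, negative at $f=0$, and satisfies

$$(k+1)t(s)=Ts-e-k\omega=\lambda+\tau.\tag{14}$$

*Suppose $t(s)\le0$.* Use Lemma 4 with $t=1$ and $w=Ts-(i-1)\omega$. The first term is $\lessapprox\kappa|\mathcal C|$ by (10) and (11). By (9) and (14),

$$\omega-w=-\lambda\ge\frac{\gamma f}{T-1}+\Big(\frac{k^2}\gamma-f\Big)^+\ge\frac{k^2}{T-1}.$$

Also $\lambda\le0$ on $[k,s]$ by (14), so $\lambda^*\le k-1$. The exponent in (13) is at most $-k^2/2+k-1<0$. This proves (12).

*Suppose $t(s)>0$.* Use Lemma 4 with $t=t(s)$ and $w=k+t$. The exponent in (13) is at most $-h\xi+k\le-kp+k\le0$. The first term is

$$\rho^{(T-k-1)t}\,\mathbb E\sum_{x\in S}n_x^S(B_{i-t}).$$

By (11) the counts in this sum are $\lessapprox\rho^{T(s-t)}$. Split those that exceed $q\rho^{Tk}$ into levels $q\rho^{T(s'-t)}$ with $k+t\le s'\le s$. By (8) and (14), level $s'$ contributes

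$$\lessapprox\kappa|\mathcal C|\rho^{(k+1)(t(s')-t)}\le\kappa|\mathcal C|.$$

By (10), the smaller counts contribute $\lessapprox\kappa|\mathcal C|$ times $\rho$ raised to the power

$$T(k+t)-(k+1)t-(i-1)\omega=k+\frac{2kf}{T-1}-\xi\Big(\frac{Tk}{k+1}-1\Big).$$

We check with (9) that this is at most zero. Note that $T\ge5$ here. For $k\ge2$ the subtracted term is at least $k(kT-k-1)/\gamma\ge k^2\ge2k$. For $k=1$ it is at least

$$1+\frac1{T-3}+\frac{f(T-2)}{2(T-1)}\ge1+\frac{2f}{T-1}.$$

This proves (12) and the lemma. ∎

### C. Collision Lower Bound

Let $P_A$ and $P_A^\perp$ be the projections onto a subspace $A$ and onto its orthogonal complement. The next lemma says that no code collides much less often than a random one, provided $\dim A$ is at least the number of columns.

**Lemma 5.** Let $1\le T'\le a<M$ and $2\le n\le\rho^{MT}$. Let $x_1,\dots,x_n\in\mathbb C^{M\times T'}$ have norm at most $R$, with repetitions allowed. For a uniform index $k$ and a uniform $a$-dimensional subspace $A\subset\mathbb C^M$,

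$$\mathbb P\big(\exists\,l\ne k:\|P_A^\perp(x_l-x_k)\|\le1/q\big)\gtrapprox\min\{1,\,n\rho^{-T'(M-a)}\}.$$

*Proof:* See Appendix C. ∎

For $\nu<T$ and $i\le\beta\le T$, define the truncated mean

$$U_\beta=\mathbb E\min\{n_x(B_\beta)-1,\ m_\beta\},\qquad m_\beta=\lceil\rho^{ip+T(\beta-i)}\rceil .$$

**Lemma 6.** For all large enough $J$:

(a) If $i\le j<Mi/T$, then $U_i\gtrapprox\rho^{-T(j-i)}$.

(b) If $\beta>Tj/M$, then $U_\beta\gtrapprox\rho^{-(M-T)\beta}$.

*Proof:* For a uniform unitary $T\times T$ matrix $V$ with columns $V_l$, define the *row box*

$$B'_\beta(V)=\Big\{X:\sum_{l\le T}\rho^{-\beta_l}\|XV_l\|^2\le1\Big\}.$$

Let $A$ be a uniform subspace of dimension $a$. In (a) we take $a=T$ and $\beta=i$, and in (b) we take $a=M$. Call a nonzero difference $X=x'-x$ a *partner* of $x$ for $V$ if $X\in(2/q)B'_\beta(V)$ and $\|P_A^\perp X\|\le2/q$. Let $\pi(x,A)$ be the probability over $V$ that a partner exists.

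*Partners exist.* In (b), the code is covered by $O(\rho^{M(T-\beta)})=o(|\mathcal C|)$ translates of $B'_\beta(V)/(2q)$. Most codewords share a translate with another one, so $\mathbb E\pi\ge1/2$.

In (a), group the codewords by the cube of diameter $1/q$ that contains the last $p$ columns of $xV$. There are $O(\rho^{Mp})$ groups. So half of the codewords lie in groups of size $\gtrapprox\rho^{Mi-Tj}$. Apply Lemma 5 with $T'=i$ to the first $i$ columns in each such group. This gives

$$\mathbb E\pi\gtrapprox\rho^{Mi-Tj-i(M-T)}=\rho^{-T(j-i)}.$$

*Few partners suffice.* Fix $x$ and $A$, and put $p_X=\mathbb P_V\big(P_AX\in(C/q)B'_\beta(V)\big)$. If $X$ is a partner for some $V^0$, this event holds whenever $|(V_l^0)^HV_{l'}|^2\le\rho^{\beta_{l'}-\beta_l}$ for all $l<l'$. Hence

$$p_X\ge C^{-1}\rho^{-\sum_l(T-2l+1)\beta_l}\ge1/(Cm_\beta).$$

The sum of $p_X$ over all such $X$ is at least $\pi(x,A)$. We can therefore select at most $m_\beta$ of them with $\sum p_X\ge\pi(x,A)/C$.

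*From rows to columns.* Draw the Gaussian vectors $v_1,\dots,v_T$ inside $A$. Since $A$ is uniform, $B_\beta$ keeps its usual law. We claim that each selected $X$ satisfies

$$\mathbb P(X\in B_\beta\mid A)\ge C^{-1}\rho^{-(a-T)\beta}p_X.\tag{15}$$

Identify $A$ with $\mathbb C^a$. By unitary invariance we may take $P_AX=\binom\Sigma0$ with $\Sigma$ diagonal of size $T$. Write $G=[v_1\cdots v_T]=\binom{G'}{G''}$ with $G'$ square. By transposition, $p_X$ is the probability that $\Sigma\in(C/q)B_\beta(G')$, where this box is formed in $\mathbb C^{T\times T}$.

Require that the triangular QR factor of $G'$ and its inverse be bounded, and that column $l$ of $G''$ have norm at most $R^{-\beta_l}$. This event is independent of $B_\beta(G')$ and has probability at least $C^{-1}\rho^{-(a-T)\beta}$. On both events $\Sigma=G'W$, where row $l$ of $W$ has norm $O(R^{\beta_l}/q)$. Then $\|G''W\|=O(1/q)$, so $X=GW+O(1/q)\in B_\beta$. This proves (15).

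Summing (15) over the selected partners gives $U_\beta\ge C^{-1}\rho^{-(a-T)\beta}\,\mathbb E\pi$. Both parts follow. ∎

## IV. Error Probability Analysis

### A. Error Probability Upper Bound

Scale the lattice of Theorem 1(c) to $\Lambda_\rho=\rho^{(1-Tr/M^2)/2}\Lambda$. The messages are the points $\tilde X\in\Lambda_\rho$ with $\|\tilde X\|^2\le\rho$, of which there are $\doteq\rho^{Tr}$. The transmitter sends $X$, the first $T$ columns of $\tilde X$.

The receiver minimizes the MMSE metric

$$\|Y-HX\|^2+\rho^{-1}\|\tilde X\|^2$$

over $\Lambda_\rho$, to within a constant factor. LLL reduction followed by linear MMSE filtering and rounding achieves a factor that depends only on the dimension [8].

**Lemma 7.** This scheme has $P_e\,\dot\le\,\rho^{-D}$.

*Proof:* Let $\ell=\log\rho$. Let $\mathcal D$ consist of the first $T$ columns of the nonzero lattice points of norm at most $\ell^2\sqrt\rho$. Nonzero lattice points have $|\det|^2\ge\rho^{M-Tr/M}$. By the Hadamard–Fischer inequality, every element of $\mathcal D$ and every difference of two distinct elements satisfies

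$$\det(X^HX)\ge\Delta,\qquad \Delta\doteq\rho^{Tj/M}.\tag{16}$$

We may assume $\|H\|,\|Z\|\le\ell$, since the complement has superpolynomially small probability. Put $F=(H^HH+\rho^{-1}I)^{1/2}$ and $\det F^2=\rho^{-\sigma}$. By the triangle inequality for the square root of the metric, an error implies $\|FX\|\le\ell^2$ for some $X\in\mathcal D$.

The product of the $T$ smallest eigenvalues of $F^2$ is $\dot\ge\,\rho^{-\sigma}$. So $\det(X^HF^2X)\,\dot\ge\,\rho^{Tj/M-\sigma}$, and an error requires $\sigma\ge Tj/M-o(1)$.

Next attach to each $X\in\mathcal D$ the set

$$\mathcal N(X)=\{X+\eta E(X^HX)^{1/2}:\|E\|\le1\},\qquad \eta^{2T}\det(X^HX)=\epsilon\Delta,$$

where $\epsilon$ is a small constant. Its volume is $(\epsilon\Delta)^M\doteq\rho^{Tj}$. Every $X'\in\mathcal N(X)$ satisfies $\frac12\|Xy\|\le\|X'y\|\le2\|Xy\|$ for all $y$.

These sets are disjoint. Indeed, if $\mathcal N(X_1)$ meets $\mathcal N(X_2)$, then $\eta_1$ and $\eta_2$ are comparable and $\|(X_1-X_2)y\|\le C\eta_1\|X_1y\|$ for all $y$. For small $\epsilon$ this contradicts (16).

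Condition on the eigenvalues of $F$. Its eigenbasis is uniform, so $\mathbb P(\|FX\|\le\ell^2)\le\mathbb P(\|FX'\|\le2\ell^2)$ for $X'\in\mathcal N(X)$. Integrating over the disjoint sets gives

$$\sum_{X\in\mathcal D}\mathbb P(\|FX\|\le\ell^2)\ \dot\le\ \rho^{-Tj}\,\big|\{X':\|FX'\|\le2\ell^2\}\big|\doteq\rho^{T(\sigma-j)}.$$

Theorem 1(a) now gives $P_e\,\dot\le\,\max_{\sigma\ge Tj/M}\rho^{-g(\sigma)-T(j-\sigma)^+}=\rho^{-D}$. ∎

### B. Error Probability Lower Bound

**Lemma 8.** Every family of codes with $|\mathcal C|\doteq\rho^{Tr}$ has $P_e\,\dot\ge\,\rho^{-D}$ under any receiver.

*Proof:* In the setting of Section III we must show $d\le D$.

If $\nu\ge T$, Lemma 5 with $T'=T$ and $a=\nu$ gives $\mathbb P(n_x(B_\nu)\ge2)\gtrapprox\rho^{-T(N-r)}$. Since $g(\nu)=0$, Lemma 2 and $J\to\infty$ give $d\le T(N-r)$.

Let $\nu<T$. If $j\le i$, Theorem 1(b) applies. If $j>i$, then $D\ge g(i)$, so we may assume $d\ge g(i)$. We claim that for $i\le\beta\le T$,

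$$\mathbb P(n_x(B_\beta)\ge m)\lessapprox\rho^{g(\beta)-d}/m\qquad(2\le m\le m_\beta+1).\tag{17}$$

The slope of $g$ exceeds $T$ on $[i,\beta]$. So $g(\sigma)+T(\beta-\sigma)\le g(\beta)$ on that interval.

If $m\le q\rho^{T(\beta-i)}$, choose $\sigma\in[i,\beta]$ with $\rho^{T(\beta-\sigma)}=\max(1,m/q)$. By Lemma 1(a), or trivially if $\sigma=\beta$, the left side of (17) is at most $C\,\mathbb P(n_x(B_\sigma)\ge2)$. Lemma 2 then gives (17). For larger $m$, Lemma 1(a) with $B_i\subset B_\beta$ and Lemma 3 give the bound $\kappa\rho^{T(\beta-i)}/m$, and (17) follows again.

Summing (17) gives $U_\beta\lessapprox\rho^{g(\beta)-d}$. We compare this with Lemma 6, applied to the expurgated code, and let $J\to\infty$. If $j<Mi/T$, we get $d\le g(i)+T(j-i)$. Otherwise we get $d\le g(\beta)+(M-T)\beta$ for every $\beta\in(Tj/M,T]$. By (3), $d\le D$ in both cases. ∎

Lemmas 7 and 8 give the main result. Together with Theorem 1(b), it covers every block length.

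**Theorem 2.** For all $M,N$, all $T<M$ and all $0<r<\min(M,N)$, the optimal diversity is given by (1). If $T\le M-N$, then $d^*(r)=T(N-r)$. Otherwise, with $i=\lceil(T+M-N)/2\rceil^+$, the graph of $d^*$ is the polygon through the points

$$\Big(M-\frac{Mk}T,\ k(N-T+k)\Big),\qquad k=T,T-1,\dots,i,$$

followed by the points

$$\big(M-k,\ k(N-M+k)\big),\qquad k=i,i-1,\dots,(M-N)^+ .$$

The code and the MMSE receiver of Section IV-A attain it.

By (2), $D=g(j)$ exactly when the slope of $g$ just to the left of $j$ is at most $T$. That slope is $M+N-1-2\lfloor r\rfloor$.

**Corollary 1.** The outage exponent is attainable at multiplexing gain $r$ if and only if

$$T\ge\min\{M,\ M+N-1-2\lfloor r\rfloor\}.$$

## V. Numerical Examples

The table evaluates Theorem 2. Its last three columns compare the exponents at $r=1$.

| $(M,N,T)$ | Corner points $(r,d^*)$ | Random coding | $d^*$ | Outage |
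|---|---|---|---|---|
| (3,3,2) | (0,6), (3/2,2), (2,1), (3,0) | 3 | 10/3 | 4 |
| (4,4,2) | (0,8), (2,3), (3,1), (4,0) | 5 | 5.5 | 9 |
| (4,4,3) | (0,12), (4/3,6), (3,1), (4,0) | 7 | 7.5 | 9 |
| (8,4,6) | (0,24), (4/3,15), (3,5), (4,0) | 17 | 17.25 | 21 |
| (4,2,2) | (0,4), (2,0) | 2 | 2 | 3 |

In each row, most of the gap at $r=1$ is due to the outage bound. In the example of the introduction, the optimal diversity is 3.

## VI. Conclusion

This paper completes the diversity-multiplexing tradeoff of the i.i.d. Rayleigh MIMO channel by finding it for blocks shorter than the number of transmit antennas. Random codes are optimal at high and intermediate rates. At low rates the optimum is the outage curve of a channel with $T$ transmit antennas, stretched by the factor $M/T$ along the rate axis. A truncated division algebra code with a lattice-reduction-aided MMSE receiver is optimal throughout.

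## Appendix

### A. Proof of Lemma 4

Let $\hat S(\Xi)=\sum_{x\in S}\exp(\sqrt{-1}\,\mathrm{Re}\,\mathrm{tr}\,\Xi^Hx)$, and let $B^\circ$ be the polar body of $B$. Up to constants depending on the dimension,

$$\mathcal E(B)\asymp\rho^{Ti}\int_{B^\circ}|\hat S|^2.\tag{18}$$

To see this, note that by Lemma 1(a) a constant dilation of $B$ changes $\mathcal E(B)$ by a constant factor. By John's theorem and a linear change of variables, we may take $B$ to be the unit ball. Now apply Fourier inversion to a nonnegative bump with nonnegative transform. Taking the bump compactly supported gives one inequality, and taking its transform compactly supported gives the other.

Let $K=\mathrm{span}(v_1,\dots,v_{i-1})$. Fix a $\Xi$ that lies in $B_i^\circ$ for some $v_i$. Then $\|\Xi\|\le1$ and $\|P_K\Xi\|\le1/R$. The space $K^\perp$ has an orthonormal basis $y_0,\dots,y_{M-i}$ of left singular vectors of $P_K^\perp\Xi$, with $\|y_0^H\Xi\|\le1/R$. For $l\ge1$ define $\delta_l\in[0,1]$ by $\rho^{\delta_l}=\max\{1,\rho\|y_l^H\Xi\|^2\}$, and put $b=\sum_l\delta_l$.

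The coordinates of $u_i$ along $y_1,\dots,y_{M-i}$ are uniform in the unit ball. Hence

$$\mathbb P(\Xi\in B_i^\circ)\le C\rho^{-b},\qquad \mathbb P(\Xi\in CB_{i-t}^\circ)\ge C^{-1}\rho^{-b+\sum_l\min(t,\delta_l)}.$$

The subspace defining $\tilde B_i$ is almost surely a graph over $K+\mathbb Cy_0$. Require, for each $l\ge1$, that its $i$ graph coordinates along $y_l$ be at most $\rho^{-\delta_l/2}$ in modulus. This gives

$$\mathbb P\big(\Xi\in C(B_{i-1}+\tilde B_i)^\circ\big)\ge C^{-1}\rho^{-ib}.$$

If $b\le w$, then $\rho^{-b}\le\rho^{(i-1)w}\rho^{-ib}$. If $b>w$, then $\sum_l\min(t,\delta_l)\ge\Gamma$. The latter is clear for $t=1$. For $w=k+t$ it is clear if more than $k$ of the $\delta_l$ exceed $t$. If only $k'\le k$ of them do, the sum is at least $k't+(k+t-k')\ge(k+1)t$.

Integrating these bounds against $|\hat S|^2$ and using (18) proves the lemma. ∎

### B. Proof of (6) in the Even Case

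We first prove a projection estimate. Let $\mathcal P$ be a finite set of points $(a,b)\in\mathbb C^T\times\mathbb C^T$ with $\|a\|\le R/2$. For $y=(a,b)\in\mathcal P$ and $z\in\mathbb C$, put

$$N_y(z,L,W)=\#\{(a',b')\in\mathcal P:\|a'-a\|\le L,\ \|b'-b-z(a'-a)\|\le W\},$$

$$\Psi(L)=\int_{|z|\le2}\#\{y:N_y(z,L,1)\ge2\}\,dz .$$

**Lemma 9.** Let $L_0\in\{1,q,\dots,R\}$ and $m\ge q(R/L_0)^{2T}$. Suppose no two points of $\mathcal P$ have both $\|a-a'\|\le1$ and $\|b-b'\|\le2L_0$. Then

$$\int_{|z|\le1}\#\{y:N_y(z,R,2)\ge m\}\,dz\lessapprox\sum_{L=q,q^2,\dots,R}\min\Big\{1,\frac{(R/L)^{2T-2}}m\Big\}\Psi(L).$$

*Proof: Smoothing.* Let $F(a,b)$ be smooth and compactly supported in $\|a\|\le\ell$, and let $F_\zeta(b)=\int F(a,b+\zeta a)\,da$. Then

$$\int_{\mathbb C}\|\nabla F_\zeta\|_2^2\,d\zeta\le C\ell^{2T-2}\|F\|_2^2.\tag{19}$$

Indeed, let $\tilde F(a,\theta)$ be the Fourier transform in $b$. Write $a=(a_1,a')$, where $a_1$ is the complex coordinate along $\theta$. Plancherel's theorem in $a_1$ gives

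$$\|\theta\|^2\int|\hat F_\zeta(\theta)|^2d\zeta=C\int\Big|\int\tilde F(a,\theta)\,da'\Big|^2da_1 .$$

Apply the Cauchy–Schwarz inequality in $a'$ and integrate over $\theta$.

*Choosing a width.* Fix $|z|\le1$ and project each point to $b-za$. Use nested grids of cubes of diameters $W=q^w$, and let $n(Q)$ count the points projected into $Q$. Call $Q$ *heavy* if $n(Q)\ge mK^{-w-1}W^{2T}$, where $K$ is a large constant depending on $J$. By Lemma 1(b), it suffices to count the points in heavy unit cubes.

By the separation hypothesis, a cube of diameter $L_0$ receives $O(R^{2T})$ points, so it is not heavy. Each heavy unit cube therefore lies in a *critical* cube, meaning a heavy cube with $W<L_0$ whose parent is not heavy. Fix $W$. We bound the integral of $\sum n(Q)$ over critical cubes of that diameter.

*Choosing a length.* Let $K_0$ be a large constant depending only on $T$. Separation gives $N_y(z,W,W)\le K_0W^{2T}$. A point in a heavy cube has $N_y(z,R,W)>K_0W^{2T}$. Such a point can thus be given a *length* $L\in\{W,qW,\dots,R/q\}$ with

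$$N_y(z,L,W)\le K_0W^{2T}<N_y(z,qL,W).$$

Assign each critical cube to a length shared by at least $n(Q)/J$ of its points, and fix $L$. Below, $\sum_Q$ runs over the critical cubes with these $W$ and $L$.

Cover the unit disc by disjoint squares $\Omega$ of diameter $W/(qL)$ and area $|\Omega|$. Let $\mathcal P_\Omega$ be the set of points that have length $L$ for some $z\in\Omega$. For all $y\in\mathcal P_\Omega$ and all $z\in\Omega$,

$$N_y(z,L,W/2)\le K_0W^{2T}<N_y(z,qL,2W).\tag{20}$$

The second inequality and Lemma 1(a) give $|\mathcal P_\Omega|\le C\,\#\{y:N_y(z,qL,1)\ge2\}$ for every $z\in\Omega$. Therefore

$$\sum_\Omega|\Omega|\,|\mathcal P_\Omega|\le C\Psi(qL).\tag{21}$$

Since $\sum_Qn(Q)\le J|\mathcal P_\Omega|$ for $z\in\Omega$, this gives the first bound in the minimum.

*The second bound.* Fix $z_0\in\Omega$ and use the coordinates $(a/L,(b-z_0a)/W)$. The slope $z$ becomes $\zeta=(z-z_0)L/W$. Let $F$ be the sum of translates of one smooth nonnegative bump, centered at the points of $\mathcal P_\Omega$. Take the bump equal to 1 within radius 3 and to 0 outside radius 4. The first inequality in (20) gives $\|F\|_2^2\le CW^{2T}|\mathcal P_\Omega|$.

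On a rescaled critical cube $Q$ assigned to $L$, we have $F_\zeta\ge n(Q)/(CJ)$. Its parent receives fewer than $q^{2T}n(Q)/K$ points. So the mean of $F_\zeta$ over the concentric cube with half the parent's side is at most $Cn(Q)/K$. For large $K$ these two values differ by at least $n(Q)/(2CJ)$.

The Poincaré inequality on the parent now gives $n(Q)^2\lessapprox\int_{\text{parent}}|\nabla F_\zeta|^2$. A parent has $q^{2T}$ children, so $\sum_Qn(Q)^2\lessapprox\|\nabla F_\zeta\|_2^2$. Using (19) and $n(Q)\gtrapprox mW^{2T}$, we get

$$\int_\Omega\sum_Qn(Q)\,dz\lessapprox\frac{(R/L)^{2T-2}}m\,|\Omega|\,|\mathcal P_\Omega| .$$

Sum over $\Omega$ using (21), and then over $W$ and $L$. ∎

*Proof of (6):* After lowering $f$ by at most $2/J$, we may assume $f\in J^{-1}\mathbb Z$ and use the threshold $m=q^2\rho^{Tf}$. Put $L_0=R^{1-f}$. Note that $h\le T-1$.

Draw $v_1,\dots,v_{h+1}$. Let $A_l$ be the box $B_{h-f}$ of these vectors with $v_l$ omitted. For $l\le h$ let $\mathcal C_l=\{x:n_x(qA_l)=1\}$, and let $\mathcal C_0$ contain the remaining codewords.

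Let $\mathcal G$ be the following event: for each $l\le h$, the components of $v_l$ and $v_{h+1}$ orthogonal to the other $h-1$ vectors span lines at an angle of at least $\pi/4$. This event has positive probability, and by unitary invariance it is independent of $B_h$. We may therefore restrict the expectation to $\mathcal G$. By Lemma 1(b) we may also treat the classes separately.

In $\mathcal C_0$, Lemma 1(a) with $A_{h+1}\subset B_h$ reduces the count to codewords that collide in all $h+1$ boxes $qA_l$. By (4) with weights $1/h$ and by (5), this has probability $\lessapprox\kappa\rho^{-e(1+1/h)}$. That suffices, since $e/h\ge\gamma f/(T-1)=\tau$.

The other classes are symmetric, so consider $\mathcal C_h$. Condition on $v_1,\dots,v_{h-1},v_{h+1}$ and on the span of all $h+1$ vectors. This fixes $\mathcal C_h$. Choose an orthonormal basis in which $u_1,\dots,u_{h-1},u_{h+1}$ come from those $h$ vectors by Gram–Schmidt, and $u_h$ completes the span. Then $B_h$ is the box of

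$$u_1,\dots,u_{h-1},\ u_h+zu_{h+1},$$

where $z$ has density $\pi^{-1}(1+|z|^2)^{-2}$. On $\mathcal G$ we have $|z|\le1$.

Split $\mathcal C_h$ according to the unit cube containing $(u_l^Hx)_{l>h+1}$, again using Lemma 1(b). Map each part to a set $\mathcal P$ by $a=u_h^Hx$ and $b=u_{h+1}^Hx$. The definition of $\mathcal C_h$ gives the separation required in Lemma 9.

If $N_y(z,L,1)\ge2$ with $|z|\le2$ and $L=R^{1-f'}$, then the codeword collides in $qB_{h-f'}$. So (5) gives

$$\mathbb E\sum_{\mathcal P}\Psi(L)\lessapprox|\mathcal C|\,\kappa\rho^{-k(T-k)-\gamma f'}.$$

Since $0\le\gamma\le T-1$, we have $\min\{1,\rho^{(T-1)f'}/m\}\le\rho^{\gamma f'}m^{-\gamma/(T-1)}$. Lemma 9 now bounds the contribution of $\mathcal C_h$ by

$$\kappa\rho^{-k(T-k)}m^{-\gamma/(T-1)}\le\kappa\rho^{-e-\tau},$$

up to $\lessapprox$. ∎

### C. Proof of Lemma 5

The proof rests on the fact, familiar from polynomial interpolation, that rank is largest in general position.

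Divide the $x_k$ by $R$. Put $\delta=1/(qR)$, $N'=M-a$ and $\ell=q^3\rho$, so that $\ell\delta^2=q$. Associate with $x_k$ the space of row vectors

$$\Pi_k=\{(y,yx_k):y\in\mathbb C^M\}\subset\mathbb C^{M+T'}.$$

For an $N'$-dimensional subspace $L$ with orthonormal basis $y_1,\dots,y_{N'}$, let $\psi_L=(y_1\wedge\dots\wedge y_{N'})^{\otimes\ell}$. Let $\mathcal V(\Pi)$ be the span of the $\psi_L$ with $L\subset\Pi$. This is an irreducible representation of the unitary group of $\Pi$, of dimension $\asymp\ell^{N'(\dim\Pi-N')}$ [14, Lecture 15].

Write $d_0$ and $d_1$ for this dimension when $\dim\Pi=M$ and $\dim\Pi=M-T'$, respectively. Since $M-T'\ge N'$, we have $d_1/d_0\asymp\ell^{-N'T'}$. We bound $\varrho=\dim\sum_k\mathcal V(\Pi_k)$ from both sides.

*Upper bound.* The number $\varrho$ is the rank of a matrix whose entries are polynomials in the $x_k$. It is therefore at most its almost sure value for independent uniform $M$-dimensional subspaces $\Pi_k$.

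For such subspaces, condition on $\Pi_k$. Let $Q$ be the sum of the projections onto $\mathcal V(\Pi_k\cap\Pi_l)$ for $l<k$. These projections are independent and have rank $d_1$. By Schur's lemma, each has mean $(d_1/d_0)I$ on $\mathcal V(\Pi_k)$. Thus for $k\ge2$,

$$\mathbb E\,\mathrm{rank}\,Q\ge\frac{(\mathrm{tr}\,Q)^2}{\mathbb E\,\mathrm{tr}\,Q^2}\ge\frac12\min\{(k-1)d_1,\,d_0\}.$$

The range of $Q$ already lies in $\sum_{l<k}\mathcal V(\Pi_l)$. Summing over $k$ gives

$$\varrho\le nd_0-\tfrac n8\min\{nd_1,d_0\}.\tag{22}$$

*Lower bound.* Return to the given $x_k$. For $L\subset\Pi_k$, let $A(L)$ be the annihilator of the projection of $L$ to $\mathbb C^M$. Call $L$ *good* if $\|P_{A(L)}^\perp(x_l-x_k)\|>\delta$ for all $l\ne k$. Let $\mu$ be the probability that $L$ is not good, for uniform $k$ and uniform $L\subset\Pi_k$. Since $\|x_k\|\le1$, the law of $A(L)$ has bounded density with respect to the uniform law. So it suffices to bound $\mu$ from below.

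Put $Q_k=d_0\,\mathbb E_L[\mathbf 1_{\text{good}}\,\psi_L\psi_L^H]$ and $Q=\sum_kQ_k$. Schur's lemma gives $0\le Q_k\le I$, and $\mathrm{tr}\,Q=nd_0(1-\mu)$.

For each $l\ne k$, a good $L$ contains a unit vector at distance at least $\delta/C$ from $\Pi_l$. Hence $|\psi_L^H\psi_{L'}|^2\le(1-\delta^2/C^2)^\ell\le e^{-q/C^2}$ for all $L'\subset\Pi_l$. Both $n$ and $d_0$ grow at most polynomially in $q$, so $\sum_{k\ne l}\mathrm{tr}\,Q_kQ_l=o(1)$. It follows that

$$\varrho\ge\mathrm{rank}\,Q\ge2\,\mathrm{tr}\,Q-\mathrm{tr}\,Q^2\ge nd_0(1-\mu)-o(1).$$

Comparing with (22) gives $\mu\ge\frac1{16}\min\{1,nd_1/d_0\}$, which proves the lemma. ∎
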